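\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ex}{\mathbb E}

\title[Prime graphs with almost the same cards]{Prime graphs with almost the same cards. Application to set reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A card of a graph is a subgraph obtained by deleting one vertex, considered up to isomorphy. Harary conjectured that a graph on at least four vertices is determined by the set of its cards. We show that two such sets can come very close to each other. For every large $n$ there are two non-isomorphic graphs on $n$ vertices such that, in each of them, all but $n^{1-(\log 2-o(1))/\log\log n}$ vertices yield a card of the other. These graphs are bipartite and prime, and they have $(1-o(1))n$ common cards when multiplicities are counted. The conjecture of Bowler, Brown and Fenner on common cards was recently disproved by Ivanov by means of large classes of twins. It follows from our result that it also fails for prime graphs, whatever constant smaller than $1$ replaces $2/3$. We deduce similar results for posets and for edge-deleted subgraphs.
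\end{abstract}

\maketitle

\section{Introduction and presentation of the results}

Graphs are finite, undirected and without loops. A \emph{card} of a graph $G$ is the isomorphism type of a graph $G-v$, where $v$ is a vertex, and the \emph{deck} of $G$ is the multiset of its cards. According to the conjecture of Kelly \cite{kelly} and Ulam \cite{ulam}, a graph on at least three vertices is determined by its deck. In 1964, Harary \cite{harary} proposed the stronger \emph{set reconstruction conjecture}: from four vertices on, the multiplicities are not needed. Manvel \cite{manvel} proved this for several classes of graphs and McKay \cite{mckay} checked it up to thirteen vertices. See \cite{bondy-hemminger} for a survey.

One may ask how close the decks of two non-isomorphic graphs $G,G'$ on $n$ vertices can be. Each of the two conjectures suggests a measure. Let $b(G,G')$ be the number of \emph{common cards}, that is, the size of the intersection of the two decks as multisets. Say that a vertex of one of the two graphs is \emph{exceptional} if its card does not occur in the deck of the other, and let $u(G,G')$ be the larger of the two numbers of exceptional vertices. We have $u(G,G')\leq n-b(G,G')$, and Harary's conjecture asserts that $u(G,G')\geq 1$.

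Bowler, Brown and Fenner (2010) \cite{BBF} found pairs with $b(G,G')=2\lfloor (n-1)/3\rfloor$ and conjectured that this is the maximum for large $n$. Ivanov (2026) \cite{ivanov} disproved their conjecture, and showed that $b(G,G')/n$ can be arbitrarily close to $1$. His graphs consist of $r$ classes of twins, of consecutive sizes, and of $r^{\Theta(r)}$ further vertices which allow only even permutations of the classes. About $n/r$ cards are left unmatched, so that the best choice of $r$ gives
\begin{equation}\label{eq:ivanov}
u(G,G')\leq n-b(G,G')=O\Big(\frac{n\log\log n}{\log n}\Big).
\end{equation}
We know of no better bound on $u$ in the literature. Twins are essential in this construction, since two cards are matched when a deletion gives two classes the same size. This leaves open the conjecture of Bowler, Brown and Fenner for graphs without twins, and in particular for \emph{prime} graphs, that is, graphs with no non-trivial autonomous subset.

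Our main result lowers the bound on $u$ to almost a fixed power of $n$ and settles the prime case in the negative. Logarithms are natural.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$ there are two prime bipartite graphs $G_+$ and $G_-$ on $n$ vertices, with different degree sequences, such that
\begin{enumerate}
\item[(i)] $u(G_+,G_-)\leq n^{1-(\log 2-o(1))/\log\log n}$;
\item[(ii)] $b(G_+,G_-)\geq n-14\,n\sqrt{\log\log n/\log n}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:prime}
There is no constant $\alpha<1$ such that every large prime graph on $n$ vertices is determined, among prime graphs, by any $\lceil\alpha n\rceil$ of its cards.
\end{corollary}

We obtain $G_+$ and $G_-$ by removing a few vertices from a very symmetric graph. This device is classical for producing pseudosimilar vertices, see Kimble, Schwenk and Stockmeyer \cite{KSS} and Godsil and Kocay \cite{godsil-kocay}. Here is the simplest instance of the use we make of it. Remove from a Paley graph a pair $S$ of adjacent vertices, or a pair of non-adjacent vertices. If $S\cup\{v\}$ contains pairs of both kinds, then the card of $v$ is a card of both resulting graphs. In the pentagon this holds for every $v$, and we recover the two graphs on three vertices with the same set of cards. In a large Paley graph it fails for about a quarter of the vertices. Our aim is to replace pairs by $t$-element sets and this quarter by roughly $2^{-t}$, while keeping the graph small. We proceed in three steps.

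In the first step (Section \ref{sec:frames}) we define \emph{frames}, which are certain families of $t$ points in a projective space over a finite field. Each frame has a sign, and a suitable linear group is transitive on the frames of each sign. A further point can be exchanged with most of the points of a frame, and the signs so obtained behave like independent random signs. Thus it is very rare that none of these exchanges reverses the sign.

In the second step (Section \ref{sec:graphs}) we make the sign visible in a graph. As in \cite{ivanov}, the two graphs differ by a sign which auxiliary vertices record. The most obvious sign, the quadratic character of a determinant, would be costly to record. Ours is read off from an invariant family of hyperplanes, and there are no more of these than there are points. As a consequence, $t^{(1+o(1))t}$ vertices suffice.

In the third step (Section \ref{sec:proof}) we choose the parameters and count.

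The method is not tied to vertex deletion in graphs. Cards, and the numbers $u$ and $b$, are defined for posets in the same way. For two graphs with the same number of edges, let $u_e$ be the analogue of $u$ for the deletion of one edge. The next two results are proved in Section \ref{sec:other}.

\begin{corollary}\label{cor:posets}
For every sufficiently large $n$ there are two non-isomorphic prime posets on $n$ elements, with no three-element chain, which satisfy the inequalities {\rm (i)} and {\rm (ii)} of Theorem \ref{thm:main}.
\end{corollary}

\begin{theorem}\label{thm:edges}
For every sufficiently large $k$ there are two non-isomorphic bipartite graphs $G'_+$ and $G'_-$ with $k$ edges such that
$$u_e(G'_+,G'_-)\leq k^{1-(\log 2-o(1))/(2\log\log k)}.$$
\end{theorem}

These results fall short of deciding Harary's conjecture, since we do not get rid of the exceptional vertices. The rate in (ii) is weaker than the one in \eqref{eq:ivanov}; what is new in (ii) is that the graphs are prime. Also, $G_+$ and $G_-$ have the same number of edges, so they do not bear on the problem of Groenland, Guggiari and Scott \cite{GGS} about recovering this number from $(1-\varepsilon)n$ cards. Finally, the term $\log\log n$ in (i) comes from the fact that our field has more than $t$ elements. We do not know whether it can be removed.

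\begin{problem}
Is there a constant $c>0$ such that $u(G,G')\leq n^{1-c}$ for infinitely many pairs of non-isomorphic graphs, $n$ being their number of vertices?
\end{problem}

\section{Frames, signs and exchanges}\label{sec:frames}

In this section and in the next one we fix an odd prime $q$, an even integer $m\geq 2$ and an integer $t\geq 3$.

\subsection{The space and its group}
Let $F$ be the field with $q^m$ elements. Let $\chi$ be its quadratic character, with $\chi(0):=0$, and let $\Tr:F\to\FF_q$ be the trace. Since $m$ is even, $F$ contains $\FF_{q^2}$, hence
\begin{equation}\label{eq:scalars}
\chi(c)=1\quad\text{for every } c\in\FF_q\setminus\{0\}.
\end{equation}
Set $V:=\FF_q^{\,t-1}\oplus F$. This is a vector space over $\FF_q$, and all linear notions refer to $\FF_q$. A \emph{point} is a one-dimensional subspace of $V$ which is not included in $F$. The set $X$ of points has size
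\begin{equation}\label{eq:X}
|X|=q^m\,\frac{q^{t-1}-1}{q-1}.
\end{equation}
Let $K$ be the group of linear automorphisms of $V$ which preserve $F$ and act on it as the multiplication by a non-zero square of $F$. Every vector outside $F$ belongs to a basis of a complement of $F$. Hence $K$ is transitive on $X$.

\subsection{Frames}
A \emph{frame} is a sequence $\mathbf p:=(p_1,\dots,p_t)$ of points having generators $s_1,\dots,s_t$ such that
\begin{equation}\label{eq:frame}
V=F+\langle s_1,\dots,s_t\rangle\qquad\text{and}\qquad a:=s_1+\dots+s_t\in F\setminus\{0\}.
\end{equation}
Since $V/F$ has dimension $t-1$, the only linear relations among the $s_i$ modulo $F$ are those with equal coefficients. Hence any $t-1$ of the $s_i$ form a basis of a complement of $F$. Moreover, the generators in \eqref{eq:frame} are unique up to a common factor in $\FF_q\setminus\{0\}$. By \eqref{eq:scalars}, the number $\chi(a)$ depends only on $\mathbf p$. We call it the \emph{sign} of $\mathbf p$. Reordering a frame gives a frame with the same sign.

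\begin{lemma}\label{lem:orbits}
The frames of each sign form one orbit of $K$. These two orbits have the same size.
\end{lemma}

\begin{proof}
Every non-zero $a\in F$ occurs in \eqref{eq:frame}: take a basis $s_1,\dots,s_{t-1}$ of a complement of $F$ and set $s_t:=a-\sum_{i<t}s_i$. Thus both signs occur. Clearly $K$ preserves frames and their signs.

Let $\mathbf p,\mathbf p'$ be two frames with the same sign, with generators $s_i,s'_i$ and sums $a,a'$ as in \eqref{eq:frame}. Let $g$ be the linear map which sends $s_i$ to $s'_i$ for $i<t$ and acts on $F$ as the multiplication by $a'/a$. Then $g\in K$ and $g(s_t)=a'-\sum_{i<t}s'_i=s'_t$.

Finally, an automorphism of $V$ which acts on $F$ as the multiplication by a non-square exchanges the two orbits.
\end{proof}

\subsection{Exchanging one point}
Fix a frame $\mathbf p$, with $s_1,\dots,s_t$ and $a$ as in \eqref{eq:frame}. For $c\in\FF_q^{\,t}$ and $z\in F$, set
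$$v(c,z):=\sum_{i=1}^t c_is_i+az.$$
The map $(c,z)\mapsto v(c,z)$ is linear and onto $V$. Say that an index $j$ is \emph{isolated} in $c$ if $c_i\neq c_j$ for every $i\neq j$.

\begin{lemma}\label{lem:exchange}
Suppose that $v(c,z)\notin F$ and let $x$ be the point generated by this vector. The sequence obtained from $\mathbf p$ by replacing $p_j$ with $x$ is a frame if and only if $j$ is isolated in $c$ and $c_j+z\neq0$. Its sign is then $\chi(a)\chi(c_j+z)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:exchange}
v(c,z)+\sum_{i\neq j}(c_j-c_i)s_i=c_j\sum_{i=1}^t s_i+az=a(c_j+z).
\end{equation}
The vectors $s_i$ with $i\neq j$ form a basis of a complement of $F$. Hence, up to a scalar factor, \eqref{eq:exchange} is the only linear relation modulo $F$ between these vectors and $v(c,z)$. The new sequence is therefore a frame exactly when all the coefficients on the left are non-zero and the right-hand side is non-zero. The value of the sign follows.
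\end{proof}

\subsection{The role of character sums}
Let $N^+(c,z)$, resp. $N^-(c,z)$, be the number of indices $j$ isolated in $c$ such that $\chi(c_j+z)=1$, resp. $\chi(c_j+z)=-1$. By Lemma \ref{lem:exchange}, these are the numbers of exchanges which preserve, resp. reverse, the sign.

We estimate them with Weil's theorem (see \cite{lidl}, Theorem 5.41): \emph{if $P$ is a monic polynomial over $F$ of degree $d\geq 1$ with no multiple root, then}
\begin{equation}\label{eq:weil}
\Big|\sum_{z\in F}\chi(P(z))\Big|\leq (d-1)\,|F|^{1/2}.
\end{equation}
The way in which \eqref{eq:weil} yields almost independent signs is standard; see Graham and Spencer \cite{graham-spencer}. Set
$$\eta:=(1+3t/q)^t.$$

\begin{lemma}\label{lem:random}
Suppose that $|F|\geq t^24^t$, and let $(c,z)$ be uniformly distributed on $\FF_q^{\,t}\times F$. Then
\begin{enumerate}
\item $\Pr(N^-=0)\leq 3\eta\,2^{-t}$;
\item $\displaystyle \Ex\max\Big(0,\,1-\frac{N^-}{1+N^+}\Big)\leq \frac{4(1+\sqrt{t+1})}{t}+\eta\,2^{-t/2}$.
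\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the number of isolated indices, and let $\rho$ be the number of indices $j$ such that $c_j\in\{c_1,\dots,c_{j-1}\}$. A value taken $h\geq2$ times contributes $h-1\geq h/2$ to $\rho$. Hence $\sigma\geq t-2\rho$. Given $c_1,\dots,c_{j-1}$, the index $j$ contributes to $\rho$ with probability at most $t/q$. It follows that $\Ex\,4^{\rho}\leq\eta$, and so
\begin{equation}\label{eq:sigma}
\Ex\,2^{-\sigma}\leq\eta\,2^{-t}.
\end{equation}

(1) Fix $c$ and let $J$ be its set of isolated indices. The elements $c_j$, $j\in J$, are distinct. If $N^-=0$, then either $c_j+z=0$ for some $j\in J$, or $\chi(c_j+z)=1$ for every $j\in J$. The first event has probability at most $t/|F|$. The probability of the second is at most
$$\Ex_z\prod_{j\in J}\frac{1+\chi(c_j+z)}{2}
=2^{-\sigma}\sum_{I\subseteq J}\Ex_z\,\chi\Big(\prod_{j\in I}(c_j+z)\Big)
\leq 2^{-\sigma}+t|F|^{-1/2},$$
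where we apply \eqref{eq:weil} to each non-empty $I$. Thus, given $c$, the probability that $N^-=0$ is at most $2^{-\sigma}+2\cdot2^{-t}$. Averaging over $c$ and using \eqref{eq:sigma} gives (1).

(2) Denote by $R$ the maximum under consideration, so that $0\leq R\leq1$. By \eqref{eq:sigma} and Markov's inequality, $\Pr(\sigma<t/2)\leq\eta\,2^{-t/2}$. Now fix $c$ with $\sigma\geq t/2$ and set
$$D:=N^+-N^-=\sum_{j\in J}\chi(c_j+z).$$
Expanding $D^2$ and applying \eqref{eq:weil} with $d=2$, we get $\Ex_zD^2\leq t+t^2|F|^{-1/2}\leq t+1$.

At most one $j\in J$ satisfies $c_j+z=0$, hence $1+N^++N^-\geq\sigma\geq t/2$. If $R>0$, then $1+N^+>N^-$, and so $1+N^+\geq t/4$. In this case
$$R=\frac{1+D}{1+N^+}\leq\frac{4(1+|D|)}{t}.$$
Therefore $\Ex_zR\leq4(1+\sqrt{t+1})/t$, and (2) follows.
\end{proof}

\section{Hyperplanes, configurations and the two graphs}\label{sec:graphs}

\subsection{An invariant family of hyperplanes}
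The restriction to $F$ of a linear form $\lambda$ on $V$ is $z\mapsto\Tr(\beta z)$ for a unique $\beta\in F$. Say that $\lambda$ is \emph{admissible} if $\beta$ is a non-zero square. By \eqref{eq:scalars}, the non-zero multiples of an admissible form are admissible. Let $\HH$ be the set of kernels of admissible forms. It is invariant under $K$, and by \eqref{eq:X},
\begin{equation}\label{eq:H}
|\HH|=\frac{q^{t-1}(q^m-1)}{2(q-1)}\leq|X|.
\end{equation}
No member of $\HH$ includes $F$, so all of them contain the same number $\theta$ of points. Since $K$ is transitive on $X$, all points lie in the same number $\kappa$ of members of $\HH$.

\begin{lemma}\label{lem:separate}
If $x,x'$ are distinct points, some member of $\HH$ contains $x$ and not $x'$. Each member of $\HH$ is spanned by the points which it contains.
\end{lemma}

\begin{proof}
Let $v,v'$ be generators of $x,x'$. If they are independent modulo $F$, extend $\Tr$ to a form $\lambda$ with $\lambda(v)=0$ and $\lambda(v')=1$. Otherwise we may suppose that $v'=v+z$ with $z\in F\setminus\{0\}$. There are $(|F|-1)/2$ non-zero squares, and only $|F|/q-1$ non-zero elements $\beta$ with $\Tr(\beta z)=0$. So $\Tr(\beta z)\neq0$ for some non-zero square $\beta$. Extend the corresponding form on $F$ to a form $\lambda$ with $\lambda(v)=0$. In both cases the kernel of $\lambda$ is as required.

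If $H\in\HH$, then $H\cap F$ is a proper subspace of $H$. Hence $H\setminus F$ spans $H$.
\end{proof}

By Lemma \ref{lem:orbits}, the number of members of $\HH$ which contain all the points of a frame depends only on the sign of the frame. Denote the two values by $h_+$ and $h_-$.

\begin{lemma}\label{lem:parity}
We have $h_+\neq h_-$.
\end{lemma}

\begin{proof}
Consider a frame, with the notation of \eqref{eq:frame}. Restriction to $F$ is a bijection from the forms on $V$ which vanish on $s_1,\dots,s_t$ onto the forms on $F$ which vanish on $a$. Thus the admissible forms vanishing on the frame correspond to the non-zero squares $\beta$ with $\Tr(\beta a)=0$. Setting $z:=\beta a$, we obtain
$$(q-1)h_{\pm}=|\{z\in F:\ \Tr(z)=0,\ \chi(z)=\pm1\}|.$$
Hence $h_++h_-=(q^{m-1}-1)/(q-1)=1+q+\dots+q^{m-2}$. This is a sum of an odd number of odd terms, so it is odd.
\end{proof}

\subsection{Definition of the graphs}\label{subsec:def}
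Let $Y$ be a set with more than $t$ elements and let $r\geq1$. Set $\Omega:=X\times Y$. Let $\Lambda$ be the graph whose vertex set is the disjoint union of $\Omega$, $\HH$, $Y$ and $\{w_1,\dots,w_r\}$, and whose edges are the following:
\begin{itemize}
\item each $(x,y)\in\Omega$ is joined to $y$ and to every $H\in\HH$ which contains $x$;
\item $w_1$ is joined to every $y\in Y$, and $w_i$ is joined to $w_{i+1}$ for $1\leq i<r$.
\end{itemize}
This graph is bipartite: one side consists of $\Omega$ and the $w_i$ with $i$ odd. The group $\Gamma:=K\times\Sym(Y)$ acts on $\Lambda$ by automorphisms which fix the $w_i$ and preserve the two sides.

A \emph{configuration} is a subset $\{(p_1,y_1),\dots,(p_t,y_t)\}$ of $\Omega$ such that $(p_1,\dots,p_t)$ is a frame and $y_1,\dots,y_t$ are distinct. Its sign is the sign of the frame. By Lemma \ref{lem:orbits}, the configurations of each sign form one orbit of $\Gamma$, and these two orbits have the same size. We fix a positive configuration $S_+$ and a negative configuration $S_-$, and we set
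$$G_+:=\Lambda-S_+,\qquad G_-:=\Lambda-S_-.$$
Both graphs have $(|X|+1)|Y|+|\HH|+r-t$ vertices.

\subsection{Degrees and primality}

\begin{proposition}\label{prop:degrees}
The graphs $G_+$ and $G_-$ have different degree sequences.
\end{proposition}

\begin{proof}
In both graphs, the remaining vertices of $\Omega$ have degree $\kappa+1$. In both, $t$ vertices of $Y$ have degree $|X|$ and the others have degree $|X|+1$. The degree of each $w_i$ is also the same in both. The degree of $H\in\HH$ is $\theta|Y|$ minus the number of points of the frame which lie in $H$. Thus exactly $h_\pm$ members of $\HH$ have degree $\theta|Y|-t$ in $G_\pm$. Apply Lemma \ref{lem:parity}.
\end{proof}

A set $A$ of vertices is \emph{autonomous} if every vertex outside $A$ is adjacent to all the vertices of $A$ or to none. It is \emph{trivial} if it has at most one element or is the whole vertex set.

\begin{proposition}\label{prop:prime}
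The graphs $G_+$ and $G_-$ are prime.
\end{proposition}

\begin{proof}
Let $G$ be one of them. Choose $y_0\in Y$ which does not occur in the removed configuration. Each $H\in\HH$ has a neighbour in $X\times\{y_0\}$, each remaining vertex of $\Omega$ has a neighbour in $Y$, and $w_1$ is joined to all of $Y$. Hence $G$ is connected.

Suppose that $A$ is a non-trivial autonomous set. By connectivity, some vertex outside $A$ is adjacent to all of $A$. So $A$ lies on one side, and its vertices have the same neighbourhood. We check that no two vertices on the same side have the same neighbourhood.

Two vertices of $\Omega$ are distinguished by a vertex of $Y$ or, by Lemma \ref{lem:separate}, by a member of $\HH$. They have neighbours in $\HH$, whereas the $w_i$ do not. By Lemma \ref{lem:separate} again, two members of $\HH$ are distinguished by a vertex of $X\times\{y_0\}$. Two vertices of $Y$ have disjoint non-empty neighbourhoods in $\Omega$, and $w_1$ distinguishes $Y$ from $\HH$. The vertices of $Y\cup\HH$ have neighbours in $\Omega$, whereas the $w_i$ do not. Finally, the $w_i$ have pairwise distinct neighbourhoods.
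\end{proof}

\subsection{The cards}
Let $S$ be $S_+$ or $S_-$. An element $(x,y)$ of $\Omega$ is \emph{ordinary} for $S$ if $y$ does not occur in $S$. For a $(t+1)$-element subset $T$ of $\Omega$, let $r_+(T)$ and $r_-(T)$ be the numbers of positive and of negative configurations included in $T$.

\begin{lemma}\label{lem:cards}
\begin{enumerate}
\item If $\omega\in\Omega\setminus S$ and $S\cup\{\omega\}$ includes configurations of both signs, then $\Lambda-(S\cup\{\omega\})$ is a card of both $G_+$ and $G_-$.
\item We have
$$b(G_+,G_-)\geq\sum_{\omega\in\Omega\setminus S_+}\min\Big(1,\frac{r_-(S_+\cup\{\omega\})}{r_+(S_+\cup\{\omega\})}\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If a $(t+1)$-element set $T$ includes a configuration $S'$, then $\Lambda-T$ is a card of $\Lambda-S'$. An element of $\Gamma$ maps $\Lambda-S'$ onto $G_+$ or onto $G_-$, according to the sign of $S'$.

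(2) Let $M$ be the number of configurations of each sign. Let $O$ be an orbit of $\Gamma$ on the $(t+1)$-element subsets of $\Omega$. The functions $r_\pm$ are constant on $O$; write $r_\pm(O)$ for their values. Let $a_\pm(O)$ be the number of $\omega\in\Omega\setminus S_\pm$ such that $S_\pm\cup\{\omega\}\in O$. Count in two ways the pairs $(S',T)$ where $T\in O$ and $S'\subset T$ is a configuration of a given sign. This gives
$$M\,a_\pm(O)=|O|\,r_\pm(O).$$
Hence $a_-(O)/a_+(O)=r_-(O)/r_+(O)$ whenever $a_+(O)>0$.

All the graphs $\Lambda-T$, $T\in O$, are isomorphic. So $O$ provides $\min(a_+(O),a_-(O))$ disjoint pairs, each made of a vertex of $G_+$ and a vertex of $G_-$ with the same card. Distinct orbits use distinct vertices. Summing over the orbits gives the inequality.
\end{proof}

\begin{proposition}\label{prop:ordinary}
Suppose that $|F|\geq t^24^t$, and let $\omega$ be uniformly distributed on the elements which are ordinary for $S$.
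\begin{enumerate}
\item The probability that $S\cup\{\omega\}$ does not include configurations of both signs is at most $6\eta\,2^{-t}$.
\item If $S=S_+$, then
$$\Ex\min\Big(1,\frac{r_-(S\cup\{\omega\})}{r_+(S\cup\{\omega\})}\Big)\geq 1-\frac{8(1+\sqrt{t+1})}{t}-2\eta\,2^{-t/2}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Define $v(c,z)$ from the frame of $S$. Let $\omega=(x,y)$ be ordinary, with $x$ generated by $v(c,z)$. The $t$-element subsets of $S\cup\{\omega\}$ are $S$ itself and the sets obtained by replacing one element of $S$ with $\omega$. In each of them the second coordinates are distinct. By Lemma \ref{lem:exchange}, exactly $1+N^+(c,z)$ of these sets are configurations with the sign of $S$, and exactly $N^-(c,z)$ are configurations with the opposite sign.

If $(c,z)$ is uniform, then $v(c,z)$ is uniform on $V$. The event $v(c,z)\notin F$ has probability $1-q^{1-t}\geq1/2$, and conditionally on it the point $x$ is uniform on $X$. This conditioning multiplies the expectation of a non-negative random variable by at most $2$. Both statements now follow from Lemma \ref{lem:random}.
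\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:prime}}\label{sec:proof}

\subsection{Choice of the parameters}\label{subsec:parameters}
All the inequalities below are meant for $n$ large enough. Set $L:=\log n$, $\ell:=\log L$ and $t:=\lfloor L/\ell\rfloor$. By Bertrand's postulate there is an odd prime $q$ with
$$\frac{L}{2\sqrt\ell}\leq q\leq\frac{L}{\sqrt\ell}.$$
Let $m$ be the least even integer such that $q^m\geq t^24^t$. Then $|F|\leq q^2t^24^t\leq5^t$. Also $q^t\leq L^t\ell^{-t/2}\leq n\,\ell^{-t/2}$. Since $|F|\leq|X|\leq q^t|F|$, we get
\begin{equation}\label{eq:size}
4^t\leq|X|\leq n\,(5/\sqrt\ell)^t\leq n\,8^{-t}.
\end{equation}
Moreover $t/q\leq2/\sqrt\ell$, hence
\begin{equation}\label{eq:eta}
1\leq\eta\leq e^{6t/\sqrt\ell}=2^{o(t)}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
By Euclidean division, choose $|Y|$ and $r$ such that
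$$n=(|X|+1)|Y|+|\HH|+r-t,\qquad 1\leq r\leq|X|+1.$$
By \eqref{eq:H} and \eqref{eq:size}, we have $t<|Y|\leq2n\,4^{-t}$. Let $G_+$ and $G_-$ be the graphs of Subsection \ref{subsec:def}. They are bipartite and have $n$ vertices. By Propositions \ref{prop:degrees} and \ref{prop:prime}, they have different degree sequences and are prime.

In each of the two graphs, the number of vertices which are not ordinary elements of $\Omega$ is at most
\begin{equation}\label{eq:special}
|Y|+|\HH|+r+t|X|\leq2n\,4^{-t}+(t+3)\,n\,8^{-t}\leq3n\,4^{-t}.
\end{equation}
By Lemma \ref{lem:cards}(1) and Proposition \ref{prop:ordinary}(1), at most $6\eta\,2^{-t}n$ ordinary vertices are exceptional. With \eqref{eq:eta}, this gives
$$u(G_+,G_-)\leq9\eta\,2^{-t}n=n\,2^{-(1-o(1))t}=n^{1-(\log2-o(1))/\log\log n}.$$
This proves (i).

By \eqref{eq:eta}, the lower bound in Proposition \ref{prop:ordinary}(2) is at least $1-12/\sqrt t$. Keep only the ordinary vertices in the sum of Lemma \ref{lem:cards}(2). By \eqref{eq:special},
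$$b(G_+,G_-)\geq n\,(1-3\cdot4^{-t})\Big(1-\frac{12}{\sqrt t}\Big)\geq n-\frac{13n}{\sqrt t}\geq n-14\,n\sqrt{\ell/L}.$$
This proves (ii). \qed

\subsection{Proof of Corollary \ref{cor:prime}}
Let $\alpha<1$. For large $n$, the prime graphs $G_+$ and $G_-$ are not isomorphic, and by (ii) they have at least $\lceil\alpha n\rceil$ common cards. \qed

\section{The case of posets and of edge-deleted subgraphs}\label{sec:other}

\subsection{Proof of Corollary \ref{cor:posets}}
Order the vertices of $\Lambda$ by setting $v<v'$ if $v$ and $v'$ are adjacent and $v$ is on the side of $\Omega$. This is a poset with no three-element chain, and $\Gamma$ preserves it. Let $P_\pm$ be the poset obtained by removing $S_\pm$. Its comparability graph is $G_\pm$, hence $P_+$ and $P_-$ are not isomorphic. An autonomous subset of a poset is autonomous in its comparability graph, hence $P_+$ and $P_-$ are prime.

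All the isomorphisms used in Lemma \ref{lem:cards} are restrictions of elements of $\Gamma$, so they are isomorphisms of posets. Thus the estimates of Section \ref{sec:proof} apply to $P_+$ and $P_-$ without change. \qed

\subsection{Proof of Theorem \ref{thm:edges}}
This time the elements of $\Omega$ will be edges. Choose $t$, $q$ and $m$ as in Subsection \ref{subsec:parameters}, with $n:=\lfloor\sqrt k\rfloor$. Then
$$t=(1+o(1))\frac{\log k}{2\log\log k}\qquad\text{and}\qquad|X|^2\leq k\,64^{-t}.$$
The number of incidences between $X$ and $\HH$ is $\kappa|X|\leq|X|^2$. Choose $|Y|$ and $r$ such that
$$k=|X||Y|-t+\kappa|X|+r,\qquad 0\leq r<|X|.$$
For large $k$ we have $|Y|\geq|X|+2>t$.

Let $\Lambda'$ be the bipartite graph obtained by joining each $x\in X$ to each $y\in Y$ and to each $H\in\HH$ which contains $x$, and by adding $r$ isolated edges. Identify $\Omega$ with the set of edges between $X$ and $Y$. The group $\Gamma$ acts on $\Lambda'$ by automorphisms. Let $G'_\pm$ be obtained from $\Lambda'$ by deleting the edges of $S_\pm$. Each of these two graphs has $k$ edges.

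In $G'_\pm$, the $t$ points of the frame of $S_\pm$ have degree $|Y|+\kappa-1$. The other points have degree $|Y|+\kappa$, and all the remaining vertices have degree at most $|X|$. Thus the points of the frame are recognized by their degree. They have exactly $|Y|-t+h_\pm$ common neighbours. By Lemma \ref{lem:parity}, the graphs $G'_+$ and $G'_-$ are not isomorphic.

The proof of Lemma \ref{lem:cards}(1) applies to the deletion of edges from $\Lambda'$. Hence an edge $\omega\in\Omega\setminus S_\pm$ is not exceptional if $S_\pm\cup\{\omega\}$ includes configurations of both signs. At most $\kappa|X|+r+t|X|\leq3|X|^2$ edges are not ordinary. By Proposition \ref{prop:ordinary}(1) and \eqref{eq:eta},
$$u_e(G'_+,G'_-)\leq3k\,64^{-t}+6\eta\,2^{-t}k=k\,2^{-(1-o(1))t}.$$
This is the required bound. \qed

\end{document}
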